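\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, total={15cm, 23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Extended John--Nirenberg estimates]{A direct proof of the extended John--Nirenberg estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canto and P\'erez extended the John--Nirenberg theorem to a weighted estimate for the quotient of the dyadic maximal function by the sharp maximal function. We give a short proof based on the level sets of one auxiliary maximal function. It needs no iterated stopping time, no truncation and no reverse H\"older inequality. We also treat polynomial oscillations and the second extension of Canto and P\'erez, on weighted mean oscillation.
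\end{abstract}

\maketitle

\section{Introduction and main results}

John and Nirenberg \cite{JN} showed that a function $f\in\BMO$ satisfies, on each cube $Q\subset\mathbb R^n$,
\[
|\{x\in Q:|f(x)-f_Q|>t\|f\|_{\BMO}\}|\le Ce^{-ct}|Q|,\qquad t>0.
\]
Karagulyan \cite{K1} found that the number $\|f\|_{\BMO}$ can be replaced by the value at $x$ of the sharp maximal function
\[
M^\sharp f(x)=\sup_{R\ni x}\osc(f,R),\qquad \osc(f,R)=\frac1{|R|}\int_R|f-f_R|.
\]
Canto and P\'erez \cite{CP} then strengthened his estimate by introducing a weight and the local dyadic maximal operator $M_Q$. The purpose of this note is to give a simpler proof of their theorem.

\subsection{The Canto--P\'erez estimate}

For a weight $w$ and $r\ge1$ we write
\[
w_r(Q)=|Q|\Big(\frac1{|Q|}\int_Qw^r\Big)^{1/r}.
\]
The remaining notation is collected in Section \ref{prelim}. The following is \cite[Theorem 1.1]{CP}, with an explicit constant.

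\begin{theorem}\label{main}
Let $f$ be locally integrable, $Q$ a cube and $1\le p<\infty$. For every weight $w$ and every $1<r<\infty$,
\begin{equation}\label{bump}
\left(\frac1{w_r(Q)}\int_Q\Big(\frac{M_Q(f-f_Q)}{M^\sharp f}\Big)^pw\right)^{1/p}\le 2^{n+4}\,p\,r'.
\end{equation}
For every $w\in A_\infty$,
\begin{equation}\label{ainfty}
\left(\frac1{w(Q)}\int_Q\Big(\frac{M_Q(f-f_Q)}{M^\sharp f}\Big)^pw\right)^{1/p}\le 2^{n+4}\,p\,[w]_{A_\infty}.
\end{equation}
\end{theorem}

\begin{corollary}\label{exp}
If $w\in A_\infty$ and $t>0$, then
\[
w\Big(\Big\{x\in Q:\frac{M_Q(f-f_Q)(x)}{M^\sharp f(x)}>t\Big\}\Big)\le 3\exp\Big(-\frac{t}{2^{n+3}[w]_{A_\infty}}\Big)\,w(Q).
\]
\end{corollary}

The proof in \cite{CP} restarts the problem on each Calder\'on--Zygmund cube. This gives an inequality for the supremum of the left side of \eqref{bump} over all cubes. That supremum is made finite by truncation and then absorbed, and the height of the decomposition is optimized. Finally \eqref{ainfty} is deduced from the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP}. Lerner, Lorist and Ombrosi \cite[Section 5]{LLO1} later derived \eqref{bump} from a pointwise sparse domination, whose cubes are constructed generation by generation. Karagulyan \cite{K2} proved related unweighted estimates for ball-bases, also by an inductive construction.

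Here the problem is never restarted. We divide $|f_R-f_Q|$ by the largest oscillation of $f$ on the cubes between $R$ and $Q$, and only afterwards take the supremum over $R$. The resulting function $U$ controls the quotient, and its level sets are already sparse by the triangle inequality. The definition of $[w]_{A_\infty}$ then gives
\[
\int_Q(U-t)_+\,w\le 2^{n+2}[w]_{A_\infty}\,w(\{U>t\}),\qquad t\ge0,
\]
and integration in $t$ yields \eqref{ainfty}. The order of the two estimates is also reversed: \eqref{bump} is the case $w=1$ of \eqref{ainfty} followed by H\"older's inequality. The only tools are H\"older's inequality and Tonelli's theorem.

\begin{remark}
The simplification comes from the choice of $U$. The computations applied to it have well-known models. Step 1 below adapts the good-$\lambda$ argument of Fefferman and Stein \cite{FS} to a variable normalization. Step 2 is a continuous form of the fact that sparse families are Carleson for $A_\infty$ weights; see \cite{HP,OPRR,LLO2}. Step 3 is the Garsia--Neveu argument from martingale theory \cite{G}. The largest oscillation over the balls containing a given ball is used, in a different way, in \cite{K2}.
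\end{remark}

\subsection{Weighted mean oscillation}

The second extension in \cite{CP} is a quantitative form of a theorem of Muckenhoupt and Wheeden \cite{MW}. It is independent of Theorem \ref{main}, and we include a short proof for completeness. Set
\[
[w]_{A_p^r}=\sup_R\frac{w_r(R)}{|R|}\Big(\frac1{|R|}\int_Rw^{1-p'}\Big)^{p-1},\qquad
\|f\|_{\BMO_{w,r}}=\sup_R\frac1{w_r(R)}\int_R|f-f_R|.
\]

\begin{theorem}\label{second}
Let $1<p<\infty$ and $1\le r<\infty$, and suppose that both quantities above are finite. Then, for every cube $Q$,
\[
\left(\frac1{w_r(Q)}\int_Q\Big(\frac{|f-f_Q|}{w}\Big)^{p'}w\right)^{1/p'}\le 2^{n+3}\,p'\,[w]_{A_p^r}^{1/p}\,\|f\|_{\BMO_{w,r}}.
\]
\end{theorem}

The statement in \cite[Section 1.2]{CP} has $r>1$ and an additional factor $(r')^{1/p'}$. Our proof only keeps track of the constants in the classical $H^1$--$\BMO$ duality argument, whose weighted version goes back to \cite{MW,GC}.

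\section{Preliminaries and notation}\label{prelim}

Cubes are half-open, with sides parallel to the axes, and $g_R$ is the average of $g$ over $R$. The family $\D(Q)$ consists of $Q$ and its dyadic descendants. If $R\in\D(Q)$ and $R\ne Q$, its parent is denoted by $\widehat R$, so that $|\widehat R|=2^n|R|$. We put
\[
Mg(x)=\sup_{R\ni x}|g|_R,\qquad M_Qg(x)=\sup_{R\in\D(Q),\,R\ni x}|g|_R,
\]
the first supremum being over all cubes. The quotient in Theorem \ref{main} is read as $0$ where its numerator vanishes or its denominator is infinite.

A weight is a non-negative locally integrable function, and $w(E)=\int_Ew$. We assume $w(Q)>0$, and in \eqref{bump} also $w_r(Q)<\infty$. As in \cite{CP}, $[w]_{A_\infty}$ is the Fujii--Wilson constant, that is, the least constant such that
\begin{equation}\label{FW}
\int_RM(w\chi_R)\le[w]_{A_\infty}\,w(R)\qquad\text{for all cubes }R.
\end{equation}
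Clearly $[w]_{A_\infty}\ge1$, with equality for $w=1$.

\section{The Canto--P\'erez estimate revisited}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\osc(f,Q)>0$, since otherwise the quotient vanishes. For $R\in\D(Q)$ and $x\in Q$ define
\[
\rho(R)=\max_{R'\in\D(Q),\,R'\supset R}\osc(f,R'),\qquad
U(x)=\sup_{R\in\D(Q),\,R\ni x}\frac{|f_R-f_Q|}{\rho(R)}.
\]
Then $\rho(R)$ is positive, does not decrease when $R$ shrinks, and is at most $M^\sharp f$ on $R$. Since $|f-f_Q|_R\le\rho(R)+|f_R-f_Q|$, we have
\begin{equation}\label{pointwise}
F:=\frac{M_Q(f-f_Q)}{M^\sharp f}\le1+U\qquad\text{on }Q.
\end{equation}
For $t\ge0$, let $\F_t$ be the family of maximal cubes $R\in\D(Q)$ with $|f_R-f_Q|>t\rho(R)$. These cubes partition $\{U>t\}$, and none of them is $Q$. If $s\ge t$, each cube of $\F_s$ lies in a cube of $\F_t$. Put $L=2^{n+1}$.

\smallskip
\noindent\emph{Step 1: $U\le t+L$ on at least half of each $R\in\F_t$.}
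The set $R\cap\{U>t+L\}$ is the disjoint union of the cubes $S\in\F_{t+L}$ contained in $R$. For each of them, the maximality of $R$ gives
\begin{equation}\label{triangle}
\frac1{|S|}\int_S|f-f_{\widehat R}|\ge|f_S-f_Q|-|f_{\widehat R}-f_Q|>(t+L)\rho(S)-t\rho(\widehat R)\ge L\rho(\widehat R).
\end{equation}
Therefore
\[
\sum_S|S|\le\frac1{L\rho(\widehat R)}\int_{\widehat R}|f-f_{\widehat R}|\le\frac{|\widehat R|}{L}=\frac{|R|}2.
\]

\smallskip
\noindent\emph{Step 2: the weight.}
Let $w\in A_\infty$, $R\in\F_t$ and $s\ge t$. If $S\in\F_s$ lies in $R$, then $M(w\chi_R)\ge w(S)/|S|$ on $S$, and $s<U\le s+L$ on at least half of $S$ by Step 1. Summing over these cubes $S$,
\[
w(R\cap\{U>s\})\le2\int_{R\cap\{s<U\le s+L\}}M(w\chi_R).
\]
Integrate over $s\in(t,\infty)$. A given point satisfies $s<U\le s+L$ for a set of $s$ of length at most $L$, so \eqref{FW} gives
\[
\int_R(U-t)\,w\le2L\int_RM(w\chi_R)\le A\,w(R),\qquad A:=2L[w]_{A_\infty}.
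\]
Summing over $R\in\F_t$, we obtain
\begin{equation}\label{key}
\int_Q(U-t)_+\,w\le A\,w(\{U>t\}),\qquad t\ge0.
\end{equation}

\smallskip
\noindent\emph{Step 3: the moments.}
Taking $t=0$ in \eqref{key} gives $\int_QUw\le Aw(Q)$. For $m\ge1$, multiplying \eqref{key} by $m(m+1)t^{m-1}$ and integrating over $t>0$ gives $\int_QU^{m+1}w\le(m+1)A\int_QU^mw$. Hence
\begin{equation}\label{moments}
\int_QU^mw\le m!\,A^m\,w(Q),\qquad m=1,2,\dots
\end{equation}
Take $m=\lceil p\rceil\le2p$. By \eqref{pointwise} and \eqref{moments}, with norms taken in the probability measure $w\,dx/w(Q)$ on $Q$,
\[
\|F\|_p\le1+\|U\|_m\le1+mA\le2^{n+4}\,p\,[w]_{A_\infty}.
\]
This is \eqref{ainfty}. Finally, for an arbitrary weight $w$, H\"older's inequality and the unweighted case of \eqref{ainfty} with exponent $pr'$ give
\[
\frac1{w_r(Q)}\int_QF^pw\le\Big(\frac1{|Q|}\int_QF^{pr'}\Big)^{1/r'}\le(2^{n+4}\,p\,r')^p,
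\]
which is \eqref{bump}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exp}]
Summing the exponential series in \eqref{moments} gives $\int_Qe^{U/(2A)}w\le2w(Q)$. By \eqref{pointwise} and Chebyshev's inequality, $w(\{F>t\})\le2e^{(1-t)/(2A)}w(Q)$. It remains to note that $2A=2^{n+3}[w]_{A_\infty}\ge16$.
\end{proof}

\begin{remark}
Only cubes of $\D(Q)$ were used. Thus the theorem also holds with the smaller dyadic versions of $M^\sharp f$ and $[w]_{A_\infty}$.
\end{remark}

\section{Weighted mean oscillation by duality}

\begin{proof}[Proof of Theorem \ref{second}]
Normalize $\|f\|_{\BMO_{w,r}}=1$ and put $B=[w]_{A_p^r}$. By duality in $L^p(w)$, it suffices to show that
\[
\Big|\int_Q(f-f_Q)g\Big|\le2^{n+3}\,p'\,B^{1/p}\,w_r(Q)^{1/p'}
\]
for every bounded $g$ with $\int_Q|g|^pw=1$.

Let $k_0$ be the integer with $2^{k_0}<|g|_Q\le2^{k_0+1}$. For $k\ge k_0$, let $\mathcal G_k$ be the family of maximal cubes $R\in\D(Q)$ with $|g|_R>2^k$. Let $g^{(k)}$ equal $g_R$ on each such cube and $g$ elsewhere. Then $|g^{(k)}|\le2^{n+k}$ a.e., $g^{(k_0)}=g_Q$, and $g^{(k)}=g$ for large $k$. The difference $g^{(k+1)}-g^{(k)}$ vanishes outside the cubes of $\mathcal G_k$ and has mean zero on each of them. Consequently
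\[
\Big|\int_Q(f-f_Q)g\Big|=\Big|\sum_{k\ge k_0}\sum_{R\in\mathcal G_k}\int_R(f-f_R)(g^{(k+1)}-g^{(k)})\Big|
\le3\cdot2^n\sum_{k\ge k_0}2^k\sum_{R\in\mathcal G_k}w_r(R).
\]
The cubes of $\mathcal G_k$ are disjoint, so the inner sum is at most $w_r(Q)$ by H\"older's inequality. It is also at most $B2^{-kp}$, because each $R\in\mathcal G_k$ satisfies
\[
2^{kp}<(|g|_R)^p\le\Big(\frac1{|R|}\int_R|g|^pw\Big)\Big(\frac1{|R|}\int_Rw^{1-p'}\Big)^{p-1}\le\frac B{w_r(R)}\int_R|g|^pw.
\]
The double sum is therefore bounded by
\[
2\int_0^\infty\min\{w_r(Q),B\lambda^{-p}\}\,d\lambda=2\,p'\,B^{1/p}\,w_r(Q)^{1/p'}.\qedhere
\]
\end{proof}

\section{Further extensions: polynomial oscillations}

The proof of Theorem \ref{main} also gives its polynomial version, \cite[Theorem 7.1]{CP}. Fix a degree $k$, and let $P_R$ be the orthogonal projection of $L^2(R)$ onto the polynomials of degree at most $k$. Rescaling an orthonormal basis from the unit cube shows that $P_R$ extends to $L^1(R)$, with $\|P_Rg\|_{L^\infty(R)}\le\gamma|g|_R$ for some $\gamma=\gamma(n,k)\ge1$. Let $M_k^\sharp f(x)=\sup_{R\ni x}|f-P_Rf|_R$.

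\begin{theorem}
Estimates \eqref{bump} and \eqref{ainfty} hold for $M_Q(f-P_Qf)/M_k^\sharp f$, with $2^{n+4}\gamma$ in place of $2^{n+4}$.
\end{theorem}

\begin{proof}
In Section \ref{proof}, replace $\osc(f,R)$ by $|f-P_Rf|_R$ and $|f_R-f_Q|$ by $\|P_Rf-P_Qf\|_{L^\infty(R)}$, and take $L=2^{n+1}\gamma$. The pointwise bound \eqref{pointwise} follows as before. Since $P_S(f-P_{\widehat R}f)=P_Sf-P_{\widehat R}f$, inequality \eqref{triangle} becomes
\[
\frac\gamma{|S|}\int_S|f-P_{\widehat R}f|\ge\|P_Sf-P_Qf\|_{L^\infty(S)}-\|P_{\widehat R}f-P_Qf\|_{L^\infty(\widehat R)}>L\rho(\widehat R).
\]
Thus $\sum_S|S|\le\gamma|\widehat R|/L=|R|/2$, which is Step 1. Steps 2 and 3 are unchanged.
\end{proof}

\end{document}
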